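\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,titlesec}
\titleformat{\section}{\Large\bfseries}{}{0pt}{}
\titleformat{\subsection}[runin]{\bfseries}{}{0pt}{}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Had}{\mathsf{H}}

\begin{document}

\begin{center}
{\LARGE\bf Optimal Amplification and Near-Maximal Quantum Advantage for a
Structured Search over Continuous Multivariable Functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent\textbf{The Quantum Multivariable Optimisation Algorithm (QMOA)
minimises a function of $D$ variables on a grid of $K=N^D$ points. Simulations
have suggested that $p$ layers amplify good solutions by about $p^D$, against
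$p^2$ for an unstructured search. In this paper, we prove that the scaling
$p^D$ is attainable for every twice continuously differentiable function with
a unique, non-degenerate, interior global minimum, separable or not. We then
show that a threshold term in the phase-shift raises it to $p^{2D}$ on the
same class. This is optimal, as no choice of diagonal phases can outperform
$D$ independent Grover searches. The exponent $2D$ is also approached against
all classical algorithms. For each $\varepsilon>0$ there are smooth black-box
functions that the unmodified QMOA minimises with fixed parameters at depth
$O(\sqrt N)$, independent of $D$, and for which every classical algorithm
needs $K^{1-\varepsilon}$ queries.}
\end{quote}

\noindent Quantum Variational Algorithms (QVAs) for optimisation alternate a
phase-shift that encodes the objective with a mixer that moves amplitude
between solutions~\cite{fgg}. The mixer decides which structure the algorithm
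can use. If it couples all solutions equally, then $p$ layers multiply the
probability of a solution by at most $(2p+1)^2$~\cite{bridi,xie}, as in
Grover's search.

Matwiejew, Pye and Wang~\cite{mpw} introduced the QMOA to pass this limit on
continuous problems. Their preferred mixer is a separate complete-graph walk
along each coordinate. They fitted the amplification to $Cp^{\alpha D}$ for
the Rastrigin function with $D\le4$ and $p\le6$, and found $\alpha$ between
$0.90$ and $1.32$. The mixer was later studied through its graph
symmetries~\cite{mw}, and general mixers have been bounded through their
$\ell_1$ spreading~\cite{gulati}. To our knowledge, the fitted law has not
been proved and the best possible $\alpha$ has not been determined.

Rigorous work on QVAs and annealing for continuous problems has mostly used
the Laplacian mixer~\cite{verdon}. There are guarantees for block-separable
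and perturbed convex functions~\cite{mechanisms}, and for quadratics and
rotated wells~\cite{cvqaoa}, but without superpolynomial lower bounds against
all classical algorithms. Leng, Wu, Wu and Zheng~\cite{leng} obtained such a
bound. Their continuous functions are minimised by a polynomial-time quantum
evolution and need $\exp(D^{\Omega(1)})$ classical queries at accuracy
$1/\mathrm{poly}(D)$. For discrete objectives, Herman et al.~\cite{depth}
recently separated the constant-depth Quantum Approximate Optimisation
Algorithm (QAOA) exponentially from classical algorithms, as part of a depth
hierarchy. The optima of their instances fill at least a fraction $K^{-1/3}$
of the $K$ solutions, so $O(K^{1/3})$ classical queries suffice for them.

Here we show that the best possible exponent is $\alpha=2$, and we give a
variant of the QMOA that reaches it on a general class of smooth functions.
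We also raise the classical cost in both of the above separations to
$K^{1-\varepsilon}$, at constant accuracy and at a depth independent of $D$.

\section{Results}

\noindent We first fix the encoding and give an exact limit on amplification.
We then introduce the threshold QMOA, show that it meets this limit up to a
factor independent of $p$ and $N$, and compare it with the original ansatz.
The last result concerns classical algorithms. Proofs are in the Methods and
the Appendix.

\subsection{The Problem and the Ansatz.} Let $f:[0,1]^D\to\mathbb R$ be
sampled at the points whose coordinates are $(n+\tfrac12)/N$, with
$n=0,\dots,N-1$ and $N\ge2$. We write states as functions on this grid, with
inner product $\ip uv=K^{-1}\sum_x\overline{u(x)}v(x)$. The initial equal
superposition is then the constant function $1$. A state $\psi$ returns $x$
with probability $|\psi(x)|^2/K$, so $|\psi(x)|^2$ is the \emph{amplification}
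of $x$.

Let $P_d$ be the projector that averages over coordinate $d$. The complete
graph on that coordinate has adjacency matrix $NP_d-I$. Up to a global phase,
one QMOA layer is therefore
\begin{equation}\label{eq:layer}
\Big(\prod_{d=1}^{D}e^{i\theta_dP_d}\Big)\,e^{-i\gamma f},
\end{equation}
where the walk time $t_d$ of~\cite{mpw} gives $\theta_d=-Nt_d \bmod 2\pi$.
A circuit of depth $p$ has $p$ layers, each with its own parameters. Any
parameter may be zero.

We call $f$ \emph{regular} if it is $C^2$ and has a unique global minimiser
$x^*$, which is interior and has a positive definite Hessian. There is no
condition on the other local minima or on how the variables are coupled. The
Rastrigin, Styblinski--Tang and Rosenbrock functions are regular on their
usual domains, rescaled to the unit cube.

\subsection{The Exact Limit on Amplification.} A non-separable phase-shift
entangles the coordinates. The first theorem shows that this cannot improve
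on a separate Grover search in each of them.

\begin{theorem}\label{thm:limit}
Let $\sin\vartheta=N^{-1/2}$. Replace the $p$ phase-shifts of a QMOA circuit
by arbitrary diagonal unitaries. Then every grid point is measured with
probability at most
\begin{equation}\label{eq:limit}
\sin^{2D}\big(\min\{(2p+1)\vartheta,\pi/2\}\big).
\end{equation}
In particular, its amplification is at most $(2p+1)^{2D}$. If
$(2p+1)\vartheta\le\pi/2$, the QMOA attains \eqref{eq:limit} for some $f$.
\end{theorem}

\noindent Thus $\alpha\le2$, and returning a single grid point with
probability $1/2$ requires depth $\Omega(\sqrt N)$. For $D=1$ we recover the
bound of~\cite{bridi,xie}.

\subsection{The Threshold QMOA.} The threshold QMOA keeps the mixer and the
initial state, and replaces the phase-shift in \eqref{eq:layer} by
\begin{equation}
\exp\big(-i\gamma f-i\gamma'\,\one_{\{f\le h\}}\big).
\end{equation}
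Each layer gains the two parameters $\gamma'$ and $h$. The value of $f$ is
still computed and uncomputed once per layer. Threshold phases were introduced
for combinatorial problems in~\cite{golden}.

\begin{theorem}\label{thm:regular}
Let $f$ be regular and $0<\eta<1$. Put $\Lambda=\min(p^2,N)$ for the threshold
QMOA and $\Lambda=\min(p,N)$ for the QMOA. There is a constant $C=C(f,\eta)$
such that, for all $p$ and $N$, some circuit of depth $p$ returns a point
within distance $C/\Lambda$ of $x^*$ with probability at least $1-\eta$.
Hence some point within that distance has amplification at least
\begin{equation}
(1-\eta)\Big(\frac{\Lambda}{2C+1}\Big)^{D}.
\end{equation}
If $f(x)=\sum_dg(x_d)$ for a fixed regular $g$, then $C$ is at most polynomial
in $D$ and $1/\eta$.
\end{theorem}

\noindent Until the grid spacing is reached, the threshold QMOA therefore has
amplification of order $p^{2D}$ and returns a value $f_{\min}+O(p^{-4})$.
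By Theorem~\ref{thm:limit}, this order of amplification is optimal for each
regular $f$. The parameters are drawn from an explicit distribution that
depends on $f$ only through $f_{\min}$, two growth constants and one spectral
gap constant. The position of $x^*$ is not used.

\subsection{Comparison with the Original Phase-Shift.} On separable functions,
including the Rastrigin and Styblinski--Tang functions, we can determine the
exponent of the original ansatz with constants that do not depend on $D$.

\begin{theorem}\label{thm:linear}
Let $f(x)=\sum_dg(x_d)$, where $g$ is regular with Lipschitz constant $L$.
For a QMOA circuit of depth $p$, let $\Gamma=\sum_j|\gamma_j|$. Let $A$ be the
largest amplification of a point with $g(x_d)\le\frac12(\min g+\max g)$ for
all $d$. There are constants $c,C>0$, depending only on $g$, such that the
following hold for $p\ge C$.
\begin{enumerate}
\item[(a)] If $N\ge p$, some circuit with $\Gamma\le Cp^2$ has $A\ge(cp)^D$.
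\item[(b)] Every circuit with $(2p+1)^2L\Gamma\le N$ has $A\le(Cp\log p)^D$.
\end{enumerate}
\end{theorem}

\noindent The condition in (b) says that the grid resolves the phases. It holds
for any fixed parameters as $N\to\infty$, and for the circuits in (a) once $N$
exceeds a constant times $p^4$. In this regime the original QMOA has exponent
exactly $\alpha=1$, so the threshold term gives a quadratic saving in depth,
up to a logarithm. Some such condition is necessary. If the grid values of $g$
are rationally independent, Kronecker's theorem lets a very large $\gamma$
imitate a Grover oracle.

\subsection{Comparison with All Classical Algorithms.} Amplification compares a
QVA only with uniform sampling. The next theorem compares it with every
classical method.

\begin{theorem}\label{thm:sep}
For each $0<\varepsilon<1$ there are constants $C_\varepsilon$ and
$D_\varepsilon$ with the following property. Let $D\ge D_\varepsilon$ and
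$N=4^r$ with $r\ge1$. There is a non-empty family of $C^\infty$ functions
$f:[0,1]^D\to[0,2]$, each with a unique global minimiser $x^*$ that lies on
the grid, such that:
\begin{enumerate}
\item[(a)] Directional derivatives of order $j$ are $O_j(N^j)$, uniformly
in $D$.
\item[(b)] A QMOA circuit of depth at most $C_\varepsilon\sqrt N$, with the
same parameters for the whole family, returns $x^*$ with probability at least
$0.99$.
\item[(c)] A randomised classical algorithm that, for every member, finds $x$
with $f(x)\le f_{\min}+\frac12$ with probability at least $\frac12$ must make
at least $K^{1-\varepsilon}$ queries. A query may return the value and all
derivatives at any point of the cube.
\end{enumerate}
The same holds, for a second family, with the hypercube-mixer QAOA at depth
$C_\varepsilon$ in (b).
\end{theorem}

\noindent For $N=4$, the depth, accuracy and derivative bounds are constants,
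while the classical cost is $4^{(1-\varepsilon)D}$. For general $N$, the QMOA
depth is optimal up to a constant, and the classical cost is close to that of
reading the whole grid.

In terms of the depth $p$, the classical cost is at least
$(p/C_\varepsilon)^{2(1-\varepsilon)D}$. Conversely, by
Theorem~\ref{thm:limit}, any set that the QMOA hits with probability $1/2$ is
found by $O((2p+1)^{2D})$ uniform samples. The limit $\alpha=2$ therefore also
describes the largest possible query advantage of the QMOA.

\section{Discussion}

\noindent Theorems~\ref{thm:regular} and~\ref{thm:linear} establish the
scaling proposed in~\cite{mpw}, and Theorem~\ref{thm:regular} extends it to
non-separable functions in every dimension. The proof also explains the two
exponents. A state of width $\delta$ has squared overlap of order $\delta$ with
the uniform state of a coordinate line, so reshaping it takes time $1/\delta$.
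Short walks at random times simulate this evolution in $O(1/\delta)$ layers.
With a threshold, successive walks add coherently, and $O(\delta^{-1/2})$
layers suffice.

These results are asymptotic, and our constants are far too large for
practical use. They do not predict the fitted values at $p\le6$. For a general
regular function we do not control how $C(f,\eta)$ depends on $D$.
Theorem~\ref{thm:regular} is a statement about the ansatz and does not claim a
speedup over classical local methods. That role is played by
Theorem~\ref{thm:sep}, whose functions are constructed for the purpose, are
given by an oracle, and carry information in their low-order digits. Whether a
comparable advantage holds for a naturally occurring class remains open.
Finally, Theorem~\ref{thm:limit} is specific to complete-graph walks and does
not restrict cycle, hypercube or Laplacian mixers.

\section{Methods}

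\subsection{Proof of Theorem~\ref{thm:limit}.} We turn the bound for one
coordinate into an inequality between positive operators, which survives
tensor products. The multiplicative adversary method~\cite{spalek} uses the
same principle. We may assume $p\ge1$ and $(2p+1)\vartheta\le\pi/2$.

On one coordinate, let $\Pi$ project onto the target value and let
$U=e^{i\theta P}$. Then
\[
\|\Pi U(I-\Pi)\|=|e^{i\theta}-1|\sin\vartheta\cos\vartheta\le\sin2\vartheta.
\]
So $U$ takes a vector of $\ker\Pi$ to within angle $2\vartheta$ of $\ker\Pi$.
By the triangle inequality for angles, every unit vector $v$ satisfies
\[
\|\Pi Uv\|^2\le\Phi(\|\Pi v\|^2),\qquad
\Phi(y)=\sin^2\min\{\arcsin\sqrt y+2\vartheta,\ \pi/2\}.
\]
On $[0,\cos^22\vartheta]$ we have
$\Phi(y)=y\cos4\vartheta+\sin^22\vartheta+\sin4\vartheta\sqrt{y(1-y)}$, and
beyond this $\Phi=1$. Thus $\Phi$ is concave and non-decreasing.

Put $y_j=\sin^2((2j+1)\vartheta)$, and for $j<p$ let $L_j$ be the tangent line
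of $\Phi$ at $y_j$. It is non-decreasing, $L_j\ge\Phi\ge0$ on $[0,1]$, and
$L_j(y_j)=y_{j+1}$. Hence $U^\dagger\Pi U\le L_j(\Pi)$ for every $\theta$.
Define $M_p=\Pi$ and $M_j=(L_{p-1}\circ\dots\circ L_j)(\Pi)$. These operators
are diagonal, and
\[
0\le U^\dagger M_{j+1}U\le M_j .
\]
The same inequality holds for their tensor products over the $D$ coordinates,
and these products commute with every diagonal unitary. The expectation of
$M_j^{\otimes D}$ after $j$ layers is therefore non-increasing in $j$. It
equals $y_p^D$ at $j=0$ and the probability of the target at $j=p$. This
proves \eqref{eq:limit}, and the amplification bound follows from
$|\sin n\vartheta|\le n\sin\vartheta$.

For equality, let $f$ count the coordinates that differ from the target, and
set all $\gamma$ and $\theta_d$ to $\pi$. The circuit is then a product of $D$
Grover searches. \qed

\subsection{Energy Estimates.} Let $f$ be regular, and subtract a constant so
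that $f_{\min}=0$. There are $a,b>0$ such that, on the whole cube,
\begin{equation}\label{eq:growth}
a|x-x^*|^2\le f(x)\le b|x-x^*|^2,\qquad
|\partial_df|\le b,\quad |\partial_d^2f|\le b .
\end{equation}
For $0\le\lambda\le N$ and a set $T$ of coordinates, put
\[
\ell=\max(1,\lambda),\qquad W_T=\sum_{d\in T}P_d,\qquad H_T=\lambda f-W_T,
\]
and let $E_T$ be the least eigenvalue of $H_T$. We omit $T$ when it contains
all coordinates. Below, $C$, $c$ and implied constants are positive, depend
only on $f$, and may change from line to line.

We use two facts about one coordinate. First, if $V\ge0$ is diagonal and
$\epsilon>0$, conjugation by $(V+\epsilon)^{-1/2}$ shows that
\begin{equation}\label{eq:rankone}
V-P\ge-\epsilon\quad\Longleftrightarrow\quad
\frac1N\sum_y\frac1{V(y)+\epsilon}\le1 .
\end{equation}
Second, the grid average of a non-negative unimodal function is at most its
integral plus $1/N$ times its maximum.

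\begin{lemma}\label{lem:energy}
For every $T$, we have $W_T\le H_T+C/\ell$, $\lambda f\le2H_T+C/\ell$ and
$|E_T|\le C/\ell$. The constant is polynomial in $D$, $b$ and $1/a$.
\end{lemma}

\begin{proof}
Let $\lambda\ge1$, $V(y)=a\lambda(y-x_d^*)^2/2$ and $\epsilon=C_0/\lambda$.
The average in \eqref{eq:rankone} is at most
$\pi\sqrt{2/(aC_0)}+1/C_0$, which is at most $1$ for large $C_0$. Summing over
$d$ gives $2W\le\lambda f+C/\ell$. For $\lambda\le1$ this holds with $C=2D$.
As $0\le W_T\le W$, the first two claims and $E_T\ge-C/\ell$ follow. The grid
point nearest $x^*$ gives $E_T\le\lambda bD/N^2\le bD/\ell$.
\end{proof}

\begin{lemma}\label{lem:gap}
There is $\kappa=\kappa(f)>0$ such that, for all $N$ and $0\le\lambda\le N$,
the two lowest eigenvalues of $H$ differ by at least $\kappa/\ell$.
\end{lemma}

\noindent The proof is in App.~A. The off-diagonal entries of $H$ are
non-positive, so its unit ground state $\psi_\lambda$ can be taken
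non-negative. At $\lambda=0$ it is the initial state. By
Lemma~\ref{lem:energy} for $\lambda\ge1$, and by \eqref{eq:growth} otherwise,
\begin{equation}\label{eq:meanf}
\ip{\psi_\lambda}{f\psi_\lambda}\le C/\ell^2 .
\end{equation}

\subsection{The Parameter Schedule.} We prepare $\psi_{\lambda_*}$ for a given
$\lambda_*\in[1,N]$ by evolving for random times, following~\cite{bks}. Let
$\ell_i=2^{-i}\lambda_*$ for $i=0,\dots,i_*$, where $1\le\ell_{i_*}<2$. Stage
$i_*$ comes first and raises $\lambda$ from $0$ to $\ell_{i_*}$. Stage $i<i_*$
raises it from $\ell_{i+1}$ to $\ell_i$. Within stage $i$ we have
$\ell_i/2\le\max(1,\lambda)\le\ell_i$, so the estimates above hold with
$\ell=\ell_i$.

Divide a stage into $m$ equal steps $\lambda_0<\dots<\lambda_m$ of length
$s\le\ell/m$, where $m$ exceeds a large constant. Write $H_j,E_j,\psi_j$ for
the Hamiltonian, ground energy and ground state at $\lambda_j$. Put
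$F_j=\ip{\psi_j}{f\psi_j}$ and $o_j=\ip{\psi_j}{\psi_{j-1}}\in[0,1]$. The
variational principle gives $E_{j-1}\le E_j-sF_j$, so
\[
\frac\kappa\ell(1-o_j^2)\le\ip{\psi_{j-1}}{H_j\psi_{j-1}}-E_j
\le s(F_{j-1}-F_j).
\]
Summing and using \eqref{eq:meanf}, we obtain
\begin{equation}\label{eq:overlap}
\sum_{j=1}^m(1-o_j)\le C/m .
\end{equation}
Let $\tau$ be uniform on $[0,m^2\ell]$. By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:project}
\big\|\mathbb E\,e^{-i\tau(H_j-E_j)}-\ket{\psi_j}\bra{\psi_j}\big\|
\le\frac2{\kappa m^2}.
\end{equation}
We now build, for each ansatz, a random circuit $U_j$ which satisfies
\begin{equation}\label{eq:step}
\|\mathbb E[U_j]\psi_{j-1}-o_j\psi_j\|\le C/m^2 .
\end{equation}
A global phase depending on $\tau$ is included in $U_j$. It does not affect
measurements.

\subsection{One Step of the QMOA.} We use randomly timed gates, as
in~\cite{campbell,granet}, with an error estimate that exploits the low energy
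of the state. Let $\theta=m^{-6}$. Give each coordinate an independent Poisson
process of rate $1/\sin\theta$ on $[0,\tau]$. Apply $e^{i\theta P_d}$ at each
event of coordinate $d$, and $e^{-i\lambda_jft}$ over each interval of length
$t$ without events. The expected depth is $O(m^8\ell)$.

Start from $\psi_{j-1}$, and let $\chi(t)$ be the state vector averaged over
the Poisson processes. With $\rho=\tan(\theta/2)$,
\[
\chi'=-i\lambda_jf\chi+\frac{e^{i\theta}-1}{\sin\theta}W\chi
=-iH_j\chi-\rho W\chi .
\]
Let $\xi(t)=e^{-itH_j}\psi_{j-1}$ and $u=\chi-\xi$. Since $W\ge0$, completing
the square gives
\[
\frac{d}{dt}\|u\|^2=-2\rho\,\mathrm{Re}\ip u{W(u+\xi)}
\le\frac\rho2\ip\xi{W\xi}.
\]
The conserved energy of $\xi$ is $E_{j-1}+sF_{j-1}\le C/\ell$, so
Lemma~\ref{lem:energy} gives $\ip\xi{W\xi}\le C/\ell$. Hence
$\|u(\tau)\|^2\le C\rho m^2\le Cm^{-4}$. Together with \eqref{eq:project},
this proves \eqref{eq:step}.

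\subsection{One Step of the Threshold QMOA.} If $\ell<m^{36}$, we use the step
above, whose expected depth is then $O(m^{26}\sqrt\ell)$. Otherwise let
$R=m^8$ and $S=\{f\le R^2/\ell^2\}$. Let $\tilde H$ be the compression of
$H_j$ to the functions supported on $S$.

\emph{Truncation.} Split $\psi_j=\psi_{\rm in}+\psi_{\rm out}$ into its parts
on and off $S$. By \eqref{eq:meanf}, $\|\psi_{\rm out}\|\le C/R$, and the same
holds for $\psi_{j-1}$. The eigenvalue equation gives
\[
\ip{\psi_{\rm in}}{(H_j-E_j)\psi_{\rm in}}=\ip{\psi_{\rm in}}{W\psi_{\rm out}}
\le\ip{\psi_{\rm in}}{W\psi_{\rm in}}^{1/2}
\ip{\psi_{\rm out}}{W\psi_{\rm out}}^{1/2}.
\]
As $\psi_j\ge0$, we have
$\ip{\psi_{\rm in}}{W\psi_{\rm in}}\le\ip{\psi_j}{W\psi_j}\le C/\ell$. Off $S$
we have $2f\ge a(x_d-x_d^*)^2+R^2/\ell^2$, so
$P_d(\one_{S^c}/f)\le C\ell/R$ on every line. The Cauchy--Schwarz inequality
$(P_d\psi_{\rm out})^2\le P_d(\one_{S^c}/f)\,P_d(f\psi_j^2)$ and
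\eqref{eq:meanf} then give
$\ip{\psi_{\rm out}}{W\psi_{\rm out}}\le C/(R\ell)$.

The ground energy of $\tilde H$ is thus at most $E_j+C/(\ell\sqrt R)$. Its
second eigenvalue is at least that of $H_j$, by interlacing. By
Lemma~\ref{lem:gap}, $\tilde H$ has gap at least $\kappa/(2\ell)$, and its
ground state is within $CR^{-1/4}=C/m^2$ of $\psi_j$. So \eqref{eq:project}
holds for $\tilde H$ with twice the bound. To obtain \eqref{eq:step}, it
suffices to implement $e^{-i\tau\tilde H}$ with error $O(m^{-2})$ on functions
supported on $S$.

\emph{Simulation.} We have $\tilde H=\lambda_jf-\sum_d\one_SP_d\one_S$. On a
line in direction $d$, let $w=\sin^2\omega$ be the fraction of points in $S$.
By \eqref{eq:growth}, $w\le CR/\ell$. For $w>0$, let $\ket{\rm in}$ and
$\ket{\rm out}$ be the uniform unit vectors on the two parts of the line. On
this line $\one_SP_d\one_S=w\ket{\rm in}\bra{\rm in}$. Every term of
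$\tilde H$ therefore has norm $O(R^2/\ell)$.

The operators
\[
G=(2P_d-I)(I-2\,\one_S),\qquad G'=e^{i\pi\one_S/2}\,G\,e^{-i\pi\one_S/2}
\]
and their inverses take $O(1)$ layers. In the basis
$\ket{\rm in},\ket{\rm out}$ they are $e^{2i\omega Y}$ and $e^{2i\omega X}$,
where $X,Y,Z$ are the Pauli matrices. Both fix every function on the line that
is supported on $S$ and has mean zero. For a positive integer $q$, the group
commutator formula gives
\[
G^qG'^qG^{-q}G'^{-q}=e^{8iq^2\omega^2Z}+O(q^3\omega^3)
\]
on this plane. Put $\Delta=8q^2$ and use $\omega^2=w+O(w^2)$. On functions
supported on $S$, these $O(q)$ layers implement $e^{i\Delta\one_SP_d\one_S}$
with error $O((\Delta R/\ell)^{3/2})$. The same circuit works on all lines,
whatever their values of $w$.

Take $q=\lfloor m^{-18}\sqrt\ell\rfloor$, so that $\Delta/\ell\le8m^{-36}$.
Round $\tau$ down to a multiple of $\Delta$, and apply the first-order product
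formula with at most $m^2\ell/\Delta$ slices. The ideal factors preserve
support in $S$ and the actual ones are unitary, so errors add. Rounding,
splitting and the commutators contribute, respectively,
\[
O\Big(\frac{\Delta R^2}\ell\Big),\qquad
O\Big(\frac{m^2\Delta R^4}\ell\Big),\qquad
O\Big(m^2R^{3/2}\sqrt{\Delta/\ell}\Big).
\]
Each is $O(m^{-2})$, which proves \eqref{eq:step}. The depth is
$O(m^2\ell/q)=O(m^{20}\sqrt\ell)$.

\subsection{Proof of Theorem~\ref{thm:regular}.} Use
$m_i=\lceil C_1(i+1)^2/\eta\rceil$ steps in stage $i$, and let $U$ be the whole
circuit. The steps are independent, so $\mathbb E[U]$ is the product of their
means, and each mean is a contraction. By \eqref{eq:overlap} and
\eqref{eq:step},
\[
\|\mathbb E[U]1-\psi_{\lambda_*}\|\le\sum_iC/m_i\le\eta/80
\]
for large $C_1$. Since $U1$ is a unit vector,
\[
\mathbb E\|U1-\psi_{\lambda_*}\|^2
=2-2\,\mathrm{Re}\ip{\psi_{\lambda_*}}{\mathbb E[U]1}\le\eta/40 .
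\]
The expected depth is $\sum_iO(m_i^9\ell_i)=O(\eta^{-9}\lambda_*)$ for the
QMOA, and $\sum_iO(m_i^{27}\sqrt{\ell_i})=O(\eta^{-27}\sqrt{\lambda_*})$ for
the threshold QMOA. By Markov's inequality, with probability at least $4/5$ the
circuit has at most ten times its expected depth and satisfies
$\|U1-\psi_{\lambda_*}\|^2\le\eta/4$.

By \eqref{eq:growth} and \eqref{eq:meanf}, $\psi_{\lambda_*}$ has probability
at most $\eta/4$ outside a ball of radius $C/(\sqrt\eta\lambda_*)$ about $x^*$.
The output of such a circuit has probability at most $\eta$ there. Now take the
largest $\lambda_*\le N$ that the depth bound allows, and pad with identity
layers. If no $\lambda_*\ge1$ is allowed, then $p$ is bounded and the claim
holds by enlarging $C(f,\eta)$. A ball of radius $C/\Lambda$ contains at most
$K((2C+1)/\Lambda)^D$ grid points, which gives the amplification.

All constants used after Lemma~\ref{lem:gap} are polynomial in
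$D,b,1/a,1/\kappa$ and $1/\eta$. If $f=\sum_dg(x_d)$, then $H$ is a sum of
copies of one operator on separate coordinates. The constants $a,b,\kappa$ of
$g$ then serve for every $D$. \qed

\section{Appendix}

\subsection{A. The Spectral Gap.} We prove Lemma~\ref{lem:gap} in three steps.
Removing any walk raises the ground energy. This bounds the low eigenvectors
pointwise, and a Doeblin-type positivity argument then gives the gap. A
\emph{$T$-fibre} is obtained by fixing the coordinates outside $T$, and carries
the normalised inner product. The operator $H_T$ acts separately on these
fibres, so the operator inequalities of Lemma~\ref{lem:energy} hold on each.

\medskip\noindent\emph{Step 1: there is $c_1>0$ with $E_T\ge E+c_1/\ell$ for
every proper subset $T$.} Enlarging $T$ cannot raise $E_T$, so assume that $T$
omits only coordinate $d$. Choose a fibre $x_d=y_0$ and a unit eigenvector $u$
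on it with eigenvalue $E_T$. For $y\in[0,1]$ set
\[
V(y)=\lambda\ip u{(f(\cdot,y)-f(\cdot,y_0))u}.
\]
Then $V(y_0)=0$, $V\ge0$ on the grid, and $|V'|,|V''|\le b\lambda$. Trial
vectors $u\otimes v$ show that $E-E_T$ is at most the least eigenvalue of
$V-P$. It suffices to show that the average in \eqref{eq:rankone} exceeds $1$
for $\epsilon=c_1/\ell$.

Lemma~\ref{lem:energy} gives $a\lambda(y_0-x_d^*)^2\le C/\ell$. Since $x^*$ is
interior and $N\ge\lambda$, there is a constant $\bar\lambda\ge1$ such that
$y_0$ has two grid neighbours whenever $\lambda\ge\bar\lambda$. In that case
$V(y_0\pm1/N)\ge0$ gives $|V'(y_0)|\le b\lambda/(2N)$, and so
$V(y)\le b\lambda(y-y_0)^2$ on the grid. For $\lambda\le\bar\lambda$ we use
$V(y)\le b\bar\lambda|y-y_0|$.

At least half of the grid lies on one side of $y_0$, counting $y_0$. Comparing
that part of the sum with an integral, the average in the two cases is at least
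\[
\int_0^{1/2}\frac{dy}{b\lambda y^2+c_1/\lambda}
\ge\int_0^{1/2}\frac{dy}{by^2+c_1}
\qquad\text{and}\qquad
\int_0^{1/2}\frac{dy}{b\bar\lambda y+c_1},
\]
respectively. Both bounds exceed $1$ for small $c_1$.

\medskip\noindent\emph{Step 2: a unit eigenvector $\varphi$ of $H$ with
eigenvalue $E'\le E+c_1/(2\ell)$ has $\max|\varphi|\le C\ell^{D/2}$.} Let
$\alpha_T$ and $\beta_T$ be the largest norms, over $T$-fibres, of $\varphi$
and of
\[
(H_T-E')\varphi=\sum_{d\notin T}P_d\varphi .
\]
For proper $T$, Step 1 gives $\alpha_T\le2\ell\beta_T/c_1$. Let $d\notin T$ and
$T'=T\cup\{d\}$. The function $P_d\varphi$ does not depend on $x_d$, so its
norm on a $T$-fibre equals its norm on the enclosing $T'$-fibre. On that fibre
Lemma~\ref{lem:energy} gives $P_d\le(H_{T'}-E')+C/\ell$. Therefore
\[
\beta_T\le\sum_{d\notin T}
\big(\alpha_{T\cup\{d\}}\beta_{T\cup\{d\}}
+C\alpha_{T\cup\{d\}}^2/\ell\big)^{1/2}.
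\]
For the full set of coordinates, $\alpha_T=1$ and $\beta_T=0$. Induction on
$j=D-|T|$ gives $\beta_T\le C\ell^{j/2-1}$ and $\alpha_T\le C\ell^{j/2}$. The
claim is the case $T=\emptyset$.

\medskip\noindent\emph{Step 3: the gap.} Let $E'$ be the second eigenvalue,
counted with multiplicity. We may assume $E'\le E+c_1/(2\ell)$. Every unit
vector $\varphi$ in the span of the two lowest eigenvectors then has
$\max|\varphi|\le C\ell^{D/2}$. As in \eqref{eq:meanf}, it also has
$\ip\varphi{f\varphi}\le C/\ell^2$. For a large constant $C_2$, at least half
of its probability therefore lies in the box
$B=\{x:\max_d|x_d-x_d^*|\le C_2/\ell\}$. Choose such a $\varphi$ that is real
and orthogonal to $\one_B$. Then
\begin{equation}\label{eq:mass}
\ip{\one_B}{|\varphi|}\ge\frac1{2\max|\varphi|}\ge c\,\ell^{-D/2}.
\end{equation}

Expand $e^{-\ell H}$ as a Dyson series in $W$. All terms have non-negative
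entries. Keep only the term containing $P_1,\dots,P_D$ once each, in that
order. It joins any two points of $B$ by exactly one path, which stays in $B$
and has weight $N^{-D}$. The time integrals have volume $\ell^D/D!$, and
$\ell\lambda f\le bDC_2^2$ on $B$. Hence
\[
Q=e^{-\ell H}-c_2\ell^D\ket{\one_B}\bra{\one_B},
\qquad c_2=e^{-bDC_2^2}/D!,
\]
has non-negative entries. Using $\varphi\perp\one_B$ and \eqref{eq:mass},
\[
e^{-\ell E'}\le\ip\varphi{e^{-\ell H}\varphi}=\ip\varphi{Q\varphi}
\le\ip{|\varphi|}{Q|\varphi|}\le e^{-\ell E}-c .
\]
Since $|\ell E|\le C$, we conclude that
$\ell(E'-E)\ge1-e^{-\ell(E'-E)}\ge ce^{-C}$. \qed

\subsection{B. Proof of Theorem~\ref{thm:linear}.} For separable $f$, the QMOA
state is a product of one-coordinate states.

For (a), take the circuit of Theorem~\ref{thm:regular} for $g$ with
$\eta=\frac12$, and use its parameters in every coordinate. Each factor has
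amplification at least $cp$ at a point within $C/p$ of the minimiser of $g$.
For large $p$, this point lies in the required sublevel set. Each step has
total phase angle at most $m_i^2\ell_i^2$, so
$\Gamma\le\sum_im_i^3\ell_i^2\le Cp^2$.

For (b), note that a phase-shift multiplies a factor by $e^{-i\gamma g}$, and
a walk adds a constant of modulus at most $2$. Each factor is thus $h(g(y))$,
where
\[
h(E)=\sum_{j=0}^pc_je^{-i\tau_jE},\qquad
\sum_j|c_j|\le2p+1,\qquad \tau_j\in[-\Gamma,\Gamma].
\]
The function $|h(g(y))|^2$ has grid average $1$ and Lipschitz constant at most
$2(2p+1)^2L\Gamma\le2N$. Its integral over $[0,1]$ is therefore at most $2$.
Changing variables gives
\begin{equation}\label{eq:hnorm}
\int_{\min g}^{\max g}|h(E)|^2\,dE\le2L .
\end{equation}

We next use a classical estimate for exponential sums (compare~\cite{bez}).
For $\sigma>0$, let $e_1,\dots,e_n$ be an orthonormal basis of the span of the
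functions $e^{-(\sigma+i\tau_j)t}$ in $L^2(0,\infty)$, so that $n\le p+1$.
Differentiation preserves this span, and its trace there has real part
$-n\sigma$. Hence
\[
\sum_l|e_l(0)|^2=-2\,\mathrm{Re}\sum_l\int_0^\infty\overline{e_l}\,e_l'\,dt
=2n\sigma .
\]
Every $u$ in the span thus satisfies $|u(0)|^2\le2(p+1)\sigma\|u\|^2$.

Let $r=\frac12(\max g-\min g)$ and $\min g\le E\le\max g-r$. Apply the estimate
to $u(t)=h(E+t)e^{-\sigma t}$, using \eqref{eq:hnorm} for $t\le r$ and
$|h|\le2p+1$ for $t>r$. This gives
\[
|h(E)|^2\le(p+1)\big(4L\sigma+(2p+1)^2e^{-2\sigma r}\big).
\]
With $\sigma=r^{-1}\ln(2p+1)$, the right side is $O(p\log p)$. Multiplying over
the coordinates proves (b). \qed

\subsection{C. Proof of Theorem~\ref{thm:sep}.} We hide the minimiser in an
instance of $k$-fold Forrelation~\cite{aa}. Let $n$ be a power of two and
$\Had$ the normalised $n\times n$ Walsh--Hadamard matrix. For
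$z=(z_1,\dots,z_k)\in\{\pm1\}^{kn}$, put $Z_j=\mathrm{diag}(z_j)$ and
\[
\mathrm{forr}(z)=\bra+Z_k\Had Z_{k-1}\cdots\Had Z_1\ket+,
\]
where $\ket+$ denotes a uniform superposition. We use the lower bound of Bansal
and Sinha in the distributional form in which they prove
it~\cite[Sec.~3]{bs}.

\begin{lemma}[Bansal and Sinha]\label{lem:bs}
Let $k\ge2$ and $\delta=2^{-5k}$. There is $c_k>0$ such that, for all large
$n$, some distribution $\mu$ on $\{\pm1\}^{kn}$ has the following two
properties. First, $\mathrm{forr}(z)\ge\delta$ with probability at least
$\delta$ under $\mu$. Second, for every randomised algorithm that reads at most
$c_kn^{1-1/k}/\log n$ entries of $z$, the acceptance probabilities under $\mu$
and under the uniform distribution differ by at most $\delta/4$.
\end{lemma}

Set $k=\lceil4/\varepsilon\rceil$ and $m=\lfloor D/(k+2)\rfloor$. Form $m$
blocks, each with $k$ data coordinates and two spare coordinates. Any remaining
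coordinates are idle. The data coordinates together take $n=N^{km}$ values.
Write the grid index of each coordinate as a pair $(u,v)$ of $r$-bit words.
Each word has $\sqrt N$ values, and the uniform state of a coordinate is
$\ket{+,+}$.

We first allow phase-shifts $e^{i\phi F}$, with $\phi$ arbitrary and $F$ taken
from a short list of functions with values in $\{0,\dots,D\}$. We then combine
the list into one objective. An operation runs in all blocks at once if its
phase function is summed over the blocks.

\medskip\noindent\emph{Loading.} Suppose that a condition marks a fixed
positive number of values of one coordinate. Which values it marks may depend
on the other coordinates. Exact Grover search~\cite{long} uses $O(\sqrt N)$
walks and phases of this condition to map $\ket{+,+}$ to the uniform
superposition of the marked values. Its parameters and its overall phase depend
only on the fraction that is marked, so it acts coherently on the other
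coordinates. Its inverse has the same cost.

\medskip\noindent\emph{The Hadamard transform in $O(k\sqrt N)$ layers.} Take
one data coordinate and the two spares of its block. Two loadings and one
inverse loading perform
\begin{equation}\label{eq:move}
\ket{u,v}\ket{+,+}\ket{+,+}\ \mapsto\ \ket{u,v}\ket{u,+}\ket{v,+}
\ \mapsto\ \ket{+,+}\ket{u,+}\ket{v,+}.
\end{equation}
The three conditions are that the first word of the first spare equals $u$,
that the first word of the second spare equals $v$, and that both hold.

While the second word of a spare is $\ket+$, its walk acts on the first word as
$e^{i\theta\ket+\bra+}$. Let $\chi_y(u)=(-1)^{y\cdot u}$, and let $|u|$ be the
Hamming weight. The Hadamard transform of one word is
\begin{equation}\label{eq:had}
e^{-i\pi|u|/2}\;e^{i\frac\pi4\sum_jX_j}\;e^{-i\pi|u|/2}.
\end{equation}
The vectors $\chi_y\ket+$ are an orthonormal eigenbasis of the middle factor,
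so
\[
e^{i\frac\pi4\sum_jX_j}
=\prod_{y\in\{0,1\}^r}\chi_y\,e^{i\frac\pi4(r-2|y|)\ket+\bra+}\,\chi_y .
\]
In Gray-code order, two adjacent characters multiply to the sign of a single
bit. Thus \eqref{eq:had} takes $O(\sqrt N)$ layers, with the $r$ bits of the
word as phase functions. Apply it to both spares and reverse \eqref{eq:move}.
This transforms the data coordinate and restores the spares. Repeating for the
$k$ positions, in all blocks at once, implements $\Had$ on the data in
$O(k\sqrt N)$ layers with $3k+r$ phase functions.

\medskip\noindent\emph{The search.} The family is indexed by a string $z$ with
$\mathrm{forr}(z)\ge\delta$ and a data value $s$. Let $x_s$ be the grid point
with data $s$ and all other indices zero. Add to the list the $k$ Boolean
functions of the data whose signs are $z_1,\dots,z_{k-1}$ and $\chi_sz_k$.
Let $\mathcal A$ apply
\[
\Had\,(\chi_sZ_k)\,\Had Z_{k-1}\cdots\Had Z_1
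\]
to the data and then load zero into all other coordinates. Since
$\bra s\Had\chi_s=\bra+$, it maps the initial state to a state whose overlap
with $\ket{x_s}$ has modulus $\mathrm{forr}(z)\ge\delta$.

To apply a phase to the initial state alone, load zero into every coordinate,
apply the phase to the all-zero point, and unload. To apply a phase to
$\ket{x_s}$, use the function $1-\one_{\{x_s\}}$. Fixed-point amplitude
amplification~\cite{ylc} turns any overlap of at least $\delta$ into success
probability at least $0.999$. It makes $O(1/\delta)$ uses of $\mathcal A$,
$\mathcal A^{-1}$ and these two phases, with angles that depend only on
$\delta$. The total depth is $p=O_k(\sqrt N)$, and no parameter depends on $z$
or $s$.

\medskip\noindent\emph{A single smooth objective.} Write the list as
$F_0,\dots,F_J$, where $J=O(k+r)$ and $F_J=1-\one_{\{x_s\}}$. Let $B$ be the
least power of two above $10^5pD$, and define on the grid
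\[
f=\sum_{j=0}^JB^{j-J}F_j .
\]
Take $\gamma=2\pi lB^{J-j-1}$ with $l\in\{0,\dots,B-1\}$. In $\gamma f$, the
terms above $j$ are multiples of $2\pi$, term $j$ is $2\pi lF_j/B$, and the
lower terms total at most $4\pi D/B$. A suitable $l$ therefore approximates any
$e^{i\phi F_j}$ within $6\pi D/B$ in operator norm. Over $p$ layers the error
is below $2\times10^{-4}$, so the QMOA returns $x_s$ with probability at least
$0.99$. The grid values have $O_k(\log N\log(DN))$ bits, and for fixed $N$ the
angles are polynomial in $D$.

We have $0\le f(x_s)<\frac14$, and all other grid values lie in $[1,\frac54]$.
Fix a smooth $\beta:\mathbb R\to[0,1]$ that equals $1$ only at $0$ and vanishes
on $[\frac19,\infty)$. Extend $f$ to the cube by
\[
f(x)=1+\sum_{y\in\mathrm{grid}}(f(y)-1)\,\beta(N^2|x-y|^2).
\]
The bumps lie in the interiors of distinct grid cells, which gives (a). The
unique global minimiser is $x_s$, which completes (b). Every point with
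$f(x)\le f_{\min}+\frac12$ lies in the cell of $x_s$.

\medskip\noindent\emph{The classical bound.} Suppose that an algorithm as in
(c) makes $q$ queries, and count its output as one more. Let $f^0$ be defined
like $f$, but with $F_J\equiv1$. The two functions agree outside the cell of
$x_s$, so runs on them agree up to the first query in that cell. Whenever
$\mathrm{forr}(z)\ge\delta$, a run on $f^0$ therefore queries that cell with
probability at least $\frac12$.

Consider the following test of an arbitrary $z$. Choose $s$ uniformly, run the
algorithm on $f^0$, and accept if it queries the cell of $x_s$. A query is
determined by one grid value, so the test reads at most $k(q+1)$ entries of
$z$. Under $\mu$ it accepts with probability at least $\delta/2$. Under the
uniform distribution, $(z_1,\dots,z_{k-1},\chi_sz_k)$ is independent of $s$,
and hence so is $f^0$. The test then accepts with probability at most
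$(q+1)/n$. By Lemma~\ref{lem:bs}, either $q+1\ge\delta n/4$ or
$k(q+1)>c_kn^{1-1/k}/\log n$. Now
\[
n^{1-1/k}=N^{(k-1)m}\ge K^{1-3/(k+2)}N^{-k}\ge K^{1-3\varepsilon/4}N^{-k}.
\]
In both cases $q\ge K^{1-\varepsilon}$ once $D\ge D_\varepsilon$, uniformly in
$N\ge4$. This proves (c).

\medskip\noindent\emph{The hypercube mixer.} Let every coordinate be a data
coordinate, so that $n=K$. Taken over all qubits, the middle factor of
\eqref{eq:had} is now a single mixing step, an identity also used
in~\cite{depth}. So $\Had$ takes two layers, with the Hamming weight as phase
function. The phase on the initial state is obtained by conjugating a phase on
the all-zero point by $\Had$. The rest of the proof is unchanged and gives
depth $O_k(1)$. \qed

\end{document}
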